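\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Ex}[Def]{Example}
\newtheorem{Nota}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Fact}[Def]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
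\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Local monodromy of $F_C$]
{The local monodromy of Lauricella's hypergeometric function $F_C$ at every singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local monodromy of the twisted homology group attached to
Lauricella's $F_C$ at every point of the singular locus in $\C^m$,
with no condition on the parameters.
Goto's theorem is the case of a smooth point and generic parameters.
The dimension of the space of invariant cycles differs from the expected one
by a defect, which we express by Catalan numbers.
We also count the holomorphic solutions of the system $E_C$ at every point
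and for all parameters, and we decompose the monodromy along lines through the origin.
\end{abstract}
\maketitle

\section{Introduction}
Let $m\geq 2$. Lauricella's function
\[
F_C(a,b,c;x)=\sum_{n\in\Z_{\geq0}^m}
\frac{(a)_{n_1+\cdots+n_m}(b)_{n_1+\cdots+n_m}}{\prod_k (c_k)_{n_k}\,n_k!}\,
x_1^{n_1}\cdots x_m^{n_m}
\]
satisfies a system $E_C(a,b,c)$ of rank $2^m$, whose singular locus is
\[
S=\bigl(x_1\cdots x_m R(x)=0\bigr)\subset\C^m,\qquad
R(x)=\prod_{\vep\in\{\pm1\}^m}\Bigl(1+\sum_k\vep_k\sqrt{x_k}\Bigr).
\]

For generic parameters, Goto \cite{G} computed the monodromy on the twisted
homology group of an Euler integral for $F_C$.
His main theorem \cite[Theorem 5.6]{G} concerns a loop around the smooth point
$(1/m^2,\ldots,1/m^2)$ of $S$.
The circuit transformation is a reflection in a bounded chamber $D$.
The invariant cycles form the orthogonal complement of $D$, of dimension $2^m-1$.

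Goto and Matsumoto \cite{GM} extended the circuit matrices to all irreducible
cases, and found invariant subspaces when exactly one irreducibility condition fails.
The reducible case of banana integrals is studied in \cite{BFGMT},
and a system of rank $p^m$ in \cite{KMOT}.
The fundamental group of $\C^m-S$ is determined in \cite{GKa} and \cite{T},
and the Zariski closure of the monodromy group is studied in \cite{GKo}.
For $m=2$, the restriction of $E_C$ to the curve $(R=0)$ is treated in
\cite{V} and \cite{CMMT}. An algorithm for restrictions of a given system
with parameters is given in \cite{NT}.

A point $p\in S$ may lie on many branches of $(R=0)$ and on several coordinate
hyperplanes. In this paper we extend Goto's theorem to all such points and to all parameters.
Let $Z$ be the set of indices with $p_k=0$, and let $n(p)$ be the number of
choices of signs with $\sum_{k\notin Z}\pm\sqrt{p_k}=1$.
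Our main theorem (Theorem \ref{main}) says the following.
The local monodromy group at $p$ is generated by the transformations around
$(x_k=0)$, $k\in Z$, and by reflections in $n(p)$ explicit, mutually orthogonal cycles.
This holds over every commutative coefficient ring.
Over $\C$, the invariant cycles form a space of dimension
\[
2^{m-|Z|}-n(p)+d(p).
\]
The defect $d(p)$ is given by the closed formula \eqref{defect}.
It vanishes when $E_C$ is irreducible.
When all parameters are integers, it is the product of the Catalan numbers
$\mathrm{Cat}(n_j/2)$, where the $n_j$ are the multiplicities of the nonzero
values among $1,p_1,\ldots,p_m$, and it is zero if some $n_j$ is odd.

We allow cycles to have boundary on the two non-monomial factors of the integrand,
in the spirit of Matsumoto's relative twisted homology for $F_D$ \cite{M}.
The resulting group always has rank $2^m$. It is the group used in \cite{G}
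unless $b$ or $a-\sum c_k$ is an integer. In these two cases our statements
concern the relative group only.

In reducible cases the homology group does not determine the local behavior of the
solutions. We therefore treat the differential equations separately.
Theorem \ref{hol} gives the number of holomorphic solutions of $E_C(a,b,c)$
at every $p\in\C^m$, for every $(a,b,c)\in\C^{m+2}$.
Its proof uses the classical relation between $F_C$ and products of Bessel functions,
and the Galois groups of Bessel equations \cite{Ko}, \cite{Ka}.
Nakano \cite{N} applies these two tools to a different question on $F_C$.
Theorem \ref{line} gives the composition factors of the monodromy along each
line through the origin that is not contained in $S$.

\section{Differential equations and integral representations}
We fix notation and state the results of \cite{G} that we use.

\begin{Nota}
We put $[m]=\{1,\ldots,m\}$, $X=\C^m-S$ and $\dot x=(1/2m^2,\ldots,1/2m^2)$. We write
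\begin{gather*}
\al=e^{2\pi\sqrt{-1}a},\quad \be=e^{2\pi\sqrt{-1}b},\quad
\ga_k=e^{2\pi\sqrt{-1}c_k}\ (k\in[m]),\quad \ga_0=\be/\al,\\
\ga_I=\prod_{k\in I}\ga_k,\quad \ga=\ga_{[m]},\quad
\la=\frac{(-1)^{m-1}\ga}{\al\be},\quad \kappa=\frac{(\be-1)(\al-\ga)}{\al\be}.
\end{gather*}
\end{Nota}

With $\theta_k=x_k\pa/\pa x_k$ and $\theta=\theta_1+\cdots+\theta_m$, the system $E_C(a,b,c)$ is
\[
\bigl[\theta_k(\theta_k+c_k-1)-x_k(\theta+a)(\theta+b)\bigr]f=0\qquad(k\in[m]).
\]
For all parameters its solutions form a local system $Sol$ of rank $2^m$ on $X$ \cite{HT}.
By \cite{HT} and \cite{GM}, this local system is irreducible if
\begin{equation}\label{irr}
\al\neq\ga_I,\quad \be\neq\ga_I\qquad(I\subset[m]).
\end{equation}

Put $v=1-\sum t_k$ and $v'=1-\sum x_k/t_k$. The Euler integral is attached to
\[
u_x=\prod_k t_k^{1-c_k}\cdot v^{\sum c_k-a-m+1}\cdot (v')^{-b}
\quad\text{on}\quad T_x=(\C^\times)^m-(vv'=0).
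\]
Let $I_h$ be the intersection form between $H_m(T_x,u_x)$ and $H_m(T_x,u_x^{-1})$.
The chamber $\{t\in\R_{>0}^m\mid v>0,\ v'>0\}$ in $T_{\dot x}$, with all
arguments zero, is denoted by $D$. It is called $D_{1\cdots m}$ in \cite{G}.
The same chamber loaded with $u_{\dot x}^{-1}$ is $D^\vee$.

The loop $\rho_k$ $(k\in[m])$ rotates the $k$-th coordinate of $\dot x$ once positively.
The loop $\rho_0$ follows the real diagonal from $\dot x$, turns positively around
$(1/m^2,\ldots,1/m^2)$ in the complex diagonal, and returns.
In a product of loops the left factor is traversed first.
Let $\CM_i$ be the circuit transformation along $\rho_i$.

\begin{Fact}[{\cite[Facts 3.2 and 4.2, Propositions 5.4 and 5.8, Corollary 5.9]{G}}]\label{goto}
Suppose that $\al,\be,\ga_1,\ldots,\ga_m$ are algebraically independent over $\mathbb{Q}$.
Then $H_m(T_{\dot x},u_{\dot x})$ coincides with the locally finite homology
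group, and is isomorphic to $Sol_{\dot x}$ compatibly with monodromy.
It has a basis $\{\Delta_I\}_{I\subset[m]}$ such that $\CM_k$ multiplies $\Delta_I$ by
$\ga_k^{-1}$ if $k\in I$, and fixes it otherwise. Moreover,
\begin{gather*}
D=\sum_I\Delta_I,\qquad \CM_0\de=\de-\kappa I_h(\de,D^\vee)D,\\
\kappa I_h(\Delta_I,D^\vee)=(-1)^{|I|}\,
\frac{\ga\,(\al-\ga_I)(\be-\ga_I)}{\al\be\,\ga_I\prod_{k\in[m]}(\ga_k-1)}.
\end{gather*}
\end{Fact}

\section{Twisted homology groups with arbitrary coefficients}
Let $\La=\Z[\al^{\pm1},\be^{\pm1},\ga_1^{\pm1},\ldots,\ga_m^{\pm1}]$ be the ring of
Laurent polynomials, and let $\vee$ be the involution that inverts the variables.
The function $u_x$ defines a local system of rank one on $T_x$ over every
commutative $\La$-algebra $\Bbbk$. A choice of $(a,b,c)$ makes $\C$ such an algebra.

Take a smooth projective toric variety $\overline T$ whose fan refines the
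normal fan of the Newton polytope of $vv'$.
For $x\in X$, the complement of $T_x$ in $\overline T$ has normal crossings.
Indeed, a tangency of $(v=0)$ and $(v'=0)$ in the torus forces $t_k^2=x_k$, and hence $R(x)=0$.
Along a boundary orbit, use homogeneous coordinates $t_0,\ldots,t_m$.
The initial form of $v$ involves the variables of least weight, and that of $v'$
those of greatest weight. These two sets are disjoint, so the initial forms define
smooth transversal hypersurfaces, possibly empty.

Let $\widehat T_x$ be the real oriented blow-up of $\overline T$ along the components of
this divisor. It is a compact manifold with corners, with interior $T_x$.
Let $\pa_1$ be the part of its boundary over the closure of $(vv'=0)$,
and $\pa_2$ the part over the toric boundary.
These spaces form a locally trivial family over $X$. Hence $\pi_1(X,\dot x)$ acts on
\[
\CV(\Bbbk)=H_m(\widehat T_{\dot x},\pa_1;\Bbbk),
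\]
where the coefficients are twisted by $u_{\dot x}$.
The chamber $D$ is relatively compact in the torus, so it defines an element of $\CV(\Bbbk)$.

\begin{Lem}\label{base}
\begin{enumerate}[{\rm (i)}]
\item The module $\CV(\La)$ is finitely generated and projective, and
$\CV(\Bbbk)=\CV(\La)\otimes_\La\Bbbk$.
\item The kernel and the cokernel of $H_m(T_{\dot x};\Bbbk)\to\CV(\Bbbk)$ are
killed by $\kappa$. In particular, this map is bijective if $\kappa$ is a unit of $\Bbbk$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) First let $\Bbbk$ be a field, and call the local system $\mathcal L$.
Let $T'$ be the complement of the ample divisor $(vv'=0)$ in the toric variety of the
Newton polytope. Let $j,j'$ be the inclusions of $T_{\dot x}$ into $(\C^\times)^m$ and $T'$.
The group $H_i(\widehat T_{\dot x},\pa_1;\Bbbk)$ is dual to
$H^i((\C^\times)^m,j_!\mathcal L^\vee)$. By Lefschetz duality it is also isomorphic to
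\[
H^{2m-i}(\widehat T_{\dot x},\pa_2;\mathcal L)=H^{2m-i}(T',j'_!\mathcal L),
\]
where we use that $\widehat T_{\dot x}-\pa_1$ is proper over $T'$.
Both $(\C^\times)^m$ and $T'$ are affine of dimension $m$.
By Artin's vanishing theorem, the group is zero for $i\neq m$.
Thus the cellular chain complex over $\La$ is a finite free complex whose
homology over every residue field lies in degree $m$.
Such a complex is homotopy equivalent to a projective module placed in degree $m$.

(ii) Write $\pa_1=\pa_v\cup\pa_{v'}$ according to the two hypersurfaces.
The space $\pa_{v'}$ and the pair $(\pa_v,\pa_v\cap\pa_{v'})$ are principal circle bundles,
with monodromy $\be^{-1}$ and $\ga/\al$ along the fibers.
Rotation of the fibers shows that these scalars act as the identity on the
respective homology groups. Hence $\kappa$ kills $H_*(\pa_1;\Bbbk)$.
The exact sequence of the pair gives (ii).
\end{proof}

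Embed $\La$ in $\C$ as in Fact \ref{goto}.
Then $\CV(\La)$ is a submodule of rank $2^m$ of $H_m(T_{\dot x},u_{\dot x})$.
Applying $\vee$ to the coefficients of a cycle $\de'$ gives a cycle $\de'^\vee$ for $u_{\dot x}^{-1}$.
We put
\[
\langle\de,\de'\rangle=\kappa I_h(\de,\de'^\vee).
\]
This form is sesquilinear and invariant under monodromy.
It takes values in $\La$, because $\kappa\de$ is represented by a finite cycle with coefficients in $\La$.
For $\de'\in\CV(\La)$, we extend $\langle\,\cdot\,,\de'\rangle$ linearly to $\CV(\Bbbk)$.

By Fact \ref{goto}, the algebra
\[
\CP=\La[N_1,\ldots,N_m]\big/\bigl((N_k-1)(N_k-\ga_k)\bigr)_{k\in[m]}
\]
acts on $\CV(\La)$ by $N_k=\CM_k^{-1}$. We put
\[
N_I=\prod_{k\in I}N_k,\quad N=N_{[m]},\quad Q=(N-\al)(N-\be),\quad V_I=N_ID .
\]
The $N_I$ form a basis of $\CP$. Let $\res(f)$ be the coefficient of $N$ in $f\in\CP$.
The pairing $\res(fg)$ is perfect, as one sees in each variable separately.

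The $V_I$ were shown to be a basis of $Sol_{\dot x}$ under \eqref{irr} in \cite{GM}.
We need the integral version.

\begin{Prop}\label{free}
The map $f\mapsto fD$ is an isomorphism $\CP\to\CV(\La)$. We have
\begin{equation}\label{form}
\CM_0\de=\de-\langle\de,D\rangle D,\qquad
\langle fD,V_I\rangle=-\la\res\bigl(fN_I^{-1}N^{-1}Q\bigr).
\end{equation}
\end{Prop}
\begin{proof}
Let $f(I)$ be the value of $f$ at $N_k=\ga_k$ $(k\in I)$, $N_k=1$ $(k\notin I)$. Then
\[
\res(f)=\sum_I(-1)^{m-|I|}f(I)\Big/\prod_{k\in[m]}(\ga_k-1).
\]
So \eqref{form} follows from Fact \ref{goto} and the invariance of the form.
Since $\res(fg)$ is perfect, the Gram determinant of the $V_I$ is a unit times
\[
\det(Q\mid\CP)=\prod_I(\al-\ga_I)(\be-\ga_I).
\]
The ring $\La$ is factorial, so $\det\CV(\La)$ is free.
Let $g\in\La$ be the coordinate of $\bigwedge_IV_I$ with respect to a generator.
The form has values in $\La$, so $gg^\vee$ divides the above product.
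The product is square-free, and $\vee$ preserves each of its prime factors up to a unit.
A prime factor of $g$ would therefore divide it twice. Hence $g$ is a unit.
\end{proof}

\begin{Cor}\label{sol}
For all $(a,b,c)$, the spaces $\CV(\C)$ and $Sol_{\dot x}$ have the same
composition factors under every subgroup of $\pi_1(X,\dot x)$.
They are isomorphic representations if \eqref{irr} holds.
\end{Cor}
\begin{proof}
The principal symbols of the equations do not depend on the parameters, and over $X$
they have no common nonzero root. So $E_C$ defines a coherent sheaf on
$X\times\C^{m+2}$ with a connection along $X$.
Its fibers have constant dimension $2^m$, so it is a vector bundle.
The traces of the monodromy on $Sol_{\dot x}$ are thus holomorphic in $(a,b,c)$.
They agree with those on $\CV(\C)$ on a dense set, by Fact \ref{goto}, and hence everywhere.
The Brauer--Nesbitt theorem gives the first claim, and irreducibility gives the second.
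\end{proof}

\section{Local monodromy}\label{section-local}
Fix $p\in\C^m$. We put
\[
p_0=1,\qquad Z=\{k\in[m]\mid p_k=0\},\qquad P=\{0,1,\ldots,m\}-Z .
\]
Let $\HH$ be the upper half-plane. For $I\subset[m]$ and $\eta\in\C^m$, put
\[
\ell_I(\eta)=\sum_{k\in[m]-I}\eta_k-\sum_{k\in I}\eta_k .
\]
Choose a generic $y_0\in\HH$, and define $y_k\in\HH\cup\{0\}$ by $y_k^2=p_ky_0^2$.
Here generic means that this is possible, and that distinct numbers among
$0$, $y_0$ and the $\ell_I(y)$ have distinct imaginary parts. The set
\[
\CI(p)=\{I\subset[m]-Z\mid \ell_I(y)=y_0\}
\]
has $n(p)$ elements.

Let $G_p\subset\pi_1(X,\dot x)$ be the image of the fundamental group of the
intersection of $X$ with a small neighborhood of $p$.
It is defined up to conjugation. We fix it by approaching $p$ along
$x=(y_k^2/w^2)_k$, where $w$ tends to $y_0$ horizontally from the right;
see Appendix \ref{section-pi1}. Put $\rho_I=\prod_{k\in I}\rho_k$ and $\sigma_I=\rho_I\rho_0\rho_I^{-1}$.

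\begin{Th}\label{pi1}
\begin{enumerate}[{\rm (i)}]
\item The group $G_p$ is generated by $\rho_k$ $(k\in Z)$ and $\sigma_I$ $(I\in\CI(p))$.
\item Suppose that $Z=\emptyset$, and let $s\in\HH$ be one of the numbers $\ell_I(y)$.
Consider the loop in the line $\C p$ along which $w$ comes horizontally from the right,
turns positively around $s$, and returns. It is the product, in some order,
of the $\sigma_I$ with $\ell_I(y)=s$.
These loops and $\rho_{[m]}$ generate the image of $\pi_1(\C p\cap X)$.
\end{enumerate}
\end{Th}
The proof is given in Appendix \ref{section-pi1}.

To define the defect, we divide $P$ into blocks. Put $B_0=\{k\in P\mid\ga_k=-1\}$.
Let $B_1,\ldots,B_r$ be the equivalence classes of $P-B_0$ for the relation
\begin{equation}\label{block}
k\sim l\iff p_k=p_l\ \text{ and }\ \ga_k\in\{\ga_l,\ga_l^{-1}\}.
\end{equation}
The index $0$ takes part in this division. We put
\[
\CE=\Bigl\{\eta\in\{\pm1\}^{B_0}\ \Big|\ \sum_{k\in B_0}\eta_ky_k=0\Bigr\},\qquad
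\tau_k=2+\ga_k+\ga_k^{-1}.
\]
On $B_j$ $(j\geq1)$ the number $\tau_k$ has a constant nonzero value $\tau_{(j)}$.
If one of $|B_1|,\ldots,|B_r|$ is odd, we put $d(p)=0$. Otherwise, with
$\mathrm{Cat}(i)=\frac1{i+1}\binom{2i}{i}$, we put
\begin{gather}
\chi=\prod_{j=1}^r\Bigl(\tau_{(j)}^{-|B_j|/2}\prod_{k\in B_j}(1+\ga_k)\Bigr),\nonumber\\
\label{defect}
d(p)=\prod_{j=1}^r\mathrm{Cat}\Bigl(\frac{|B_j|}2\Bigr)\cdot
\begin{cases}
1&(B_0=\emptyset,\ \be=\chi),\\
|\CE|/2&(B_0\neq\emptyset,\ \be=\pm\chi),\\
0&(\text{otherwise}).
\end{cases}
\end{gather}
The following is our main theorem.

\begin{Th}\label{main}
Let $p\in\C^m$, and let $\Bbbk$ be any commutative $\La$-algebra.
\begin{enumerate}[{\rm (i)}]
\item The image of $G_p$ in $GL(\CV(\Bbbk))$ is generated by $\CM_k$ $(k\in Z)$ and
\[
\mathcal R_I:\de\mapsto\de-\langle\de,V_I\rangle V_I\qquad(I\in\CI(p)).
\]
The cycles $V_I$ $(I\in\CI(p))$ are linearly independent and mutually orthogonal,
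and $\langle V_I,V_I\rangle=1-\la$.
\item The module of $G_p$-invariant cycles is
\[
W_1(p)=\Bigl\{\de\in\prod_{k\in Z}(N_k-\ga_k)\cdot\CV(\Bbbk)\ \Big|\
\langle\de,V_I\rangle=0\ \ (I\in\CI(p))\Bigr\}.
\]
\item For $\Bbbk=\C$ and all $(a,b,c)\in\C^{m+2}$,
\[
\dim W_1(p)=2^{m-|Z|}-n(p)+d(p).
\]
If \eqref{irr} holds, then $d(p)=0$.
\end{enumerate}
\end{Th}
We prove this theorem in Section \ref{section-proof}.

\begin{Cor}\label{eigen}
Let $\Bbbk=\C$ and $Z=\emptyset$. Let $\CM_p$ be the circuit transformation around $p$ in the line $\C p$.
If $\la\neq1$, then $\CM_p$ is diagonalizable. Its eigenspace of eigenvalue $\la$ has
the basis $V_I$ $(I\in\CI(p))$, and that of eigenvalue $1$ is the orthogonal complement $W_1(p)$.
If $\la=1$, then $(\CM_p-1)^2=0$, and $\CM_p$ has exactly $n(p)-d(p)$ Jordan blocks of size two.
\end{Cor}
\begin{proof}
By Theorems \ref{pi1} (ii) and \ref{main} (i), we have
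$\CM_p\de=\de-\sum_{I\in\CI(p)}\langle\de,V_I\rangle V_I$.
This map is $\la$ on the span of the $V_I$, and its fixed space is $W_1(p)$.
\end{proof}

\begin{Ex}\label{ex}
\begin{enumerate}[(i)]
\item At $p=(1/m^2,\ldots,1/m^2)$ we have $\CI(p)=\{\emptyset\}$ and $V_\emptyset=D$.
We recover the eigenspaces of \cite[Theorem 5.6]{G}. The defect is zero unless
$\ga_1=\cdots=\ga_m=-1$ and $\{\al,\be\}=\{1,-1\}$, in which case $\CM_0$ is the identity.
\item For $m=2$, the conic $(R=0)$ touches the axis at $p=(0,1)$.
Here $\dim W_1(p)=2$ if $\{\al,\be\}=\{1,\ga_2\}$, and $\dim W_1(p)=1$ otherwise.
\item Let $m=5$ and $\al=\be=\ga_k=1$. At $p=(1,1,1,1,1)$, $(1,1,1,4,4)$ and $(1,1,1,1,9)$,
the pair $(n(p),d(p))$ is $(10,5)$, $(7,2)$ and $(5,0)$, respectively.
Thus $\dim W_1(p)=27$ in each case. These points correspond to three of the rigid
Calabi--Yau threefolds of \cite{HV}.
\end{enumerate}
\end{Ex}

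\section{Representation matrices}\label{section-matrix}
The computations of this section use only $\CP$ and \eqref{form}, and they also make sense for $m=1$.
We identify $\CV(\Bbbk)$ with $(\Bbbk\ee_0\oplus\Bbbk\ee_1)^{\otimes m}$, so that $V_I$ has
$\ee_1$ exactly in the factors $k\in I$. On the $k$-th factor, put
\[
U_k=\begin{pmatrix}0&1+\ga_k\\0&0\end{pmatrix},\quad
U_k'=\begin{pmatrix}0&0\\1+\ga_k^{-1}&0\end{pmatrix},\quad
J_k=\begin{pmatrix}0&-\ga_k\\1&0\end{pmatrix},
\]
and $H_k=\mathrm{diag}(1,-1)$. Let $U=\sum U_k$, $U'=\sum U'_k$ and $J=\prod J_k$.
We write $e^U=\prod(1+U_k)$ and $e^{U'}=\prod(1+U_k')$.

\begin{Lem}\label{gram}
We have $N=Je^U$, $N^{-1}=J^{-1}e^{U'}$ and $J^2=-\la\al\be$.
The map $\Phi:\de\mapsto\sum_I\langle\de,V_I\rangle V_I$ is
\[
\Phi=-\la J^{-1}N^{-1}Q=e^{U'}-\la e^U+\la(\al+\be)J^{-1}.
\]
\end{Lem}
\begin{proof}
We have $N_k\ee_0=\ee_1$ and $N_k\ee_1=-\ga_k\ee_0+(1+\ga_k)\ee_1$.
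This gives the formulas for $N^{\pm1}$, and $J_k^2=-\ga_k$ gives that for $J^2$.
In one variable, $\res(N_k^{-1})=-\ga_k^{-1}$, $\res(1)=0$ and $\res(N_k)=1$.
Hence $f\mapsto\sum_I\res(fN_I^{-1})N_I$ is the map $J^{-1}$.
Now use \eqref{form} and $N^{-1}Q=N-(\al+\be)+\al\be N^{-1}$.
\end{proof}

For the rest of this section let $\Bbbk=\C$ and $Z=\emptyset$. Put $H=\sum y_kH_k$.
Then $HV_I=\ell_I(y)V_I$. We call the eigenvalues of $H$ weights, and order them by their imaginary parts.
Let $\CV_s$ be the space of weight $s$, and $\pi_s$ the projection onto it.
The operator $U$ raises weights, $U'$ lowers them, and $J\CV_s=\CV_{-s}$.

The same operators can be formed with the index set $\{0,1,\ldots,m\}$ instead of $[m]$.
The next lemma holds for either index set, divided into blocks as in \eqref{block}.

\begin{Lem}\label{lie}
The Lie algebra generated by $H,U,U'$ is
\[
\C\sum_{k\in B_0}y_kH_k\ \oplus\ \bigoplus_{j=1}^r\mathfrak g_j .
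\]
Here $\mathfrak g_j\simeq\mathfrak{sl}_2$ is spanned by the sums of $U_k$, of $U_k'$ and of $H_k$ over $B_j$.
It acts on the factors in $B_j$ as on the tensor power of the standard representation.
The operator $\prod_{k\in B_j}J_k$ is $\prod_{k\in B_j}(1+\ga_k)$ times the diagonal action of
a $2\times2$ matrix of determinant $\tau_{(j)}^{-1}$.
\end{Lem}
\begin{proof}
We have $[H,U_k]=2y_kU_k$ and $[H,U_k']=-2y_kU_k'$. The element $[U,U']=\sum\tau_kH_k$
satisfies the same relations with $\tau_k$ in place of $y_k$.
The blocks $B_j$ $(j\geq1)$ are distinguished by the pairs $(y_k,\tau_k)$,
and $U_k=U'_k=0$ for $k\in B_0$.
Taking joint eigencomponents of $U$ and $U'$, we obtain their sums over each block.
The first claim follows.
For $k\in B_j$, use the basis $\ee_0$, $\ee_1/(1+\ga_k)$. Then $U_k$, $U_k'$ and $J_k/(1+\ga_k)$ become
\[
\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
\begin{pmatrix}0&0\\\tau_{(j)}&0\end{pmatrix},\quad
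\begin{pmatrix}0&-\tau_{(j)}^{-1}\\1&0\end{pmatrix}.
\]
These matrices do not depend on $k\in B_j$, which proves the other claims.
\end{proof}

\section{Proof of the main theorem}\label{section-proof}
We first prove (i) and (ii), and reduce (iii) to the dimension of a kernel.
We then compute this dimension by adding one tensor factor.

\subsection{Generators and invariant cycles}
The circuit transformation along $\sigma_I$ is $N_I\CM_0N_I^{-1}=\mathcal R_I$.
So Theorem \ref{pi1} gives the generators.
Let $I,I'\in\CI(p)$. If $I\subsetneq I'$, then $\ell_I(y)-\ell_{I'}(y)\in\HH$, which is impossible.
If $I'=[m]-I$, then $\ell_{I'}(y)=-y_0$, which is also impossible.
Hence Lemma \ref{gram} gives $\langle V_I,V_{I'}\rangle=0$ for $I\neq I'$, and
$\langle V_I,V_I\rangle=1-\la$. With Proposition \ref{free}, this proves (i).

Put $\omega=\prod_{k\in Z}(N_k-\ga_k)$, and let $\CP'\subset\CP\otimes\Bbbk$ be the subalgebra
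generated by the $N_k$ with $k\notin Z$.
Since $N_k-1$ is a monic polynomial, the common kernel of the $N_k-1$ $(k\in Z)$
is $\omega(\CP\otimes\Bbbk)=\omega\CP'\simeq\CP'$.
Since $V_I$ is a basis vector, $\mathcal R_I\de=\de$ is equivalent to $\langle\de,V_I\rangle=0$.
This proves (ii).

\subsection{Reduction of the dimension formula}
Let $\Bbbk=\C$. For $f\in\CP'$ and $I\cap Z=\emptyset$, formula \eqref{form} gives
\[
\langle\omega fD,V_I\rangle=-\la\res'\bigl(fN_I^{-1}N'^{-1}(N'-\al)(N'-\be)\bigr),
\]
where $\res'$ and $N'$ are formed with the variables outside $Z$.
Up to a nonzero constant, this is \eqref{form} in $m-|Z|$ variables.
If $Z=[m]$, then $\dim W_1(p)=1$ and $n(p)=d(p)=0$.
So we may assume that $Z=\emptyset$ and $m\geq1$.

Then $\dim W_1(p)-2^m+n(p)$ is the dimension of the space of linear relations among the
functionals $\langle\,\cdot\,,V_I\rangle$, $I\in\CI(p)$.
Because $\res(fg)$ is perfect, $(z_I)_I$ is such a relation if and only if $Q\sum z_IN_I^{-1}=0$.
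The substitution $N_k\mapsto N_k^{-1}$ identifies these relations with
$\CV_{y_0}\cap\ker Q$ for the parameters $\al^{-1},\be^{-1},\ga_k^{-1}$.
Inverting the parameters preserves the blocks and \eqref{irr}, and it inverts $\chi$.
So it preserves $d(p)$, and it remains to prove
\begin{equation}\label{goal}
\dim(\CV_{y_0}\cap\ker Q)=d(p).
\end{equation}
Under \eqref{irr} the operator $Q$ is invertible, so \eqref{goal} also gives the last claim of (iii).

\subsection{The defect}
Let $0\neq\de\in\CV_{y_0}$. By Lemma \ref{gram}, $Q\de=0$ is equivalent to $\Phi\de=0$.
We separate the components of $\Phi\de$ with weight equal to, greater than, and less than $y_0$.
As $J^{-1}\de$ has weight $-y_0<y_0$, the condition becomes
\begin{equation}\label{three}
\la=1,\qquad e^U\de=\de,\qquad e^{U'}\de+(\al+\be)J^{-1}\de=\de .
\end{equation}

Add a tensor factor with index $0$, using $y_0$ and $\ga_0=\be/\al$.
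We mark the operators on the larger space with a hat. A vector of weight zero has the form
\[
\widehat\de=\de\otimes\ee_1+\de'\otimes\ee_0\qquad(\de\in\CV_{y_0},\ \de'\in\CV_{-y_0}).
\]
The equation $\widehat J\widehat\de=\be\widehat\de$ reads $J\de'=\be\de$ and $-\ga_0J\de=\be\de'$.
We have $-\ga_0J^2=\la\be^2$. So for $\widehat\de\neq0$ this equation says that
$\la=1$ and $\de'=\be J^{-1}\de$.
Given this, the equation $e^{\widehat U'}\widehat\de=\widehat\de$ reads
\[
e^{U'}\de'=\de',\qquad e^{U'}\de+(1+\ga_0^{-1})\de'=\de .
\]
These are the last two equations of \eqref{three}, because
$e^{U'}=Je^{-U}J^{-1}$, the operator $J^2$ is a scalar, and $(1+\ga_0^{-1})\be=\al+\be$.
The same identity with hats shows that an eigenvector of $\widehat J$ killed by $\widehat U'$
is also killed by $\widehat U$.
Therefore $\CV_{y_0}\cap\ker Q$ is isomorphic to the $\be$-eigenspace of $\widehat J$
on the common kernel of $\widehat H$, $\widehat U$ and $\widehat U'$.

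By Lemma \ref{lie}, this common kernel is the tensor product of the spaces of
$\mathfrak g_j$-invariants and of the weight zero space of the factors in $B_0$.
The $\mathfrak g_j$-invariants vanish if $|B_j|$ is odd, and have dimension
$\mathrm{Cat}(|B_j|/2)$ otherwise. A matrix $g$ acts on them by $(\det g)^{|B_j|/2}$.
Hence the factors of $\widehat J$ outside $B_0$ act by the scalar $\chi$.
If $B_0\neq\emptyset$, the weight zero space has a basis indexed by $\CE$,
on which $\prod_{k\in B_0}J_k$ acts by $\eta\mapsto-\eta$.
This involution has the eigenvalues $1$ and $-1$, each with multiplicity $|\CE|/2$.
We obtain \eqref{goal}, and Theorem \ref{main} is proved. \qed

\begin{Rem}
Suppose that $Z=\emptyset$ and that \eqref{irr} holds. By Lemma \ref{gram}, the cycles
$Q^{-1}NV_{[m]-I}$ $(I\notin\CI(p))$ form a basis of $W_1(p)$.
The basis of real chambers given in \cite{G} does not persist in this generality:
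its determinant \cite[Theorem 7.5]{G} vanishes at $\al=-\ga$ when $m\geq3$.
\end{Rem}

\section{Restriction to lines}
Let $\Bbbk=\C$ and $p\in(\C^\times)^m$. By Theorem \ref{pi1} (ii), and orthogonality as in
Theorem \ref{main} (i), the monodromy group $\Gamma_p$ of $\C p\cap X$ is generated by
\[
N\quad\text{and}\quad 1-\pi_s\Phi\qquad(s>0).
\]
In this section we divide $[m]$, without the index $0$, into blocks.
Let $\CA$ be the unital algebra generated by $H,U,U',J$. It contains $\Gamma_p$.
By Lemma \ref{lie}, it is generated by the $\mathfrak g_j$,
by $\sum_{B_0}y_kH_k$ and by $\prod_{B_0}J_k$.
Hence $\CV(\C)$ is a direct sum of simple $\CA$-modules
\[
W\simeq W'\otimes\bigotimes_{j=1}^r\mathrm{Sym}^{|B_j|-2i_j}\C^2,
\]
with the Clebsch--Gordan multiplicities.
Here $W'=\C$ if $B_0=\emptyset$. Otherwise, take two basis vectors exchanged by $\prod_{B_0}J_k$.
Then $W'$ is their span if their weights are nonzero, and is the line through their sum or
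their difference if their weights are zero.

\begin{Th}\label{line}
For all parameters and each such $W$, the $\Gamma_p$-module $W/(W\cap\ker Q)$ is irreducible or zero.
On $W\cap\ker Q$, the group $\Gamma_p$ acts through the powers of $N$.
In particular, the monodromy of $E_C(a,b,c)$ on $\C p\cap X$ is irreducible if and only if
\eqref{irr} holds, at most one of $\ga_1,\ldots,\ga_m$ is $-1$, and no two distinct
$k,l\in[m]$ satisfy \eqref{block}.
\end{Th}

\begin{Lem}\label{stable}
If a subspace $Y$ satisfies $NY=Y$ and $\pi_sJY\subset Y$ for all $s>0$, then it is stable under $\CA$.
\end{Lem}
\begin{proof}
Put $Y'=JY$. By Lemma \ref{gram}, $Y'=J^{-1}Y=e^UY=e^{U'}Y$. For $s>0$, the identity
\[
\pi_s=\pi_se^{U'}-\sum_{s'>s}\pi_se^{U'}\pi_{s'}
\]
gives $\pi_sY\subset Y$ by descending induction.
For $s<0$, the hypothesis and $\pi_{-s}J=J\pi_s$ give $\pi_sY\subset Y'$.
So for $\de\in Y$ the vector $e^{-U'}\pi_s\de$ lies in $Y$. It is $\pi_s\de$ plus terms of lower weight,
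and ascending induction gives $\pi_s\de\in Y$.
Thus $Y$ is graded by the weights, and so is $Y'$.
For $\de\in Y\cap\CV_s$ we have $\de=\pi_se^{U'}\de\in Y'$. Hence $Y=Y'$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Let $L\subsetneq W$ be stable under $\Gamma_p$. Put $L_s=L\cap\CV_s$, so that $\pi_s\Phi L\subset L_s$ for $s>0$.
Let $Y\subset L$ be the sum of the $N^iL_s$ over $i\in\Z$ and $s>0$.
For $s,s'>0$ and $\de\in L_{s'}$, let $z_i$ be the class of $\pi_sJ^{-1}N^i\de$ modulo $L_s$.
Lemma \ref{gram} gives
\[
z_{i+1}-(\al+\be)z_i+\al\be z_{i-1}=0 .
\]
We have $z_0=0$, since $J^{-1}\de$ has negative weight.
We have $z_1=0$ if $s\leq s'$, and $z_{-1}=0$ if $s\geq s'$, since
$J^{-1}N=e^U$ and $J^{-1}N^{-1}$ is a multiple of $e^{U'}$.
So all $z_i$ vanish, and Lemma \ref{stable} applies to $Y$. As $W$ is simple, $Y=0$.

Hence $\pi_sJQL=0$ for $s>0$. Lemma \ref{stable} now applies to $QL\subset L$, and gives $QL=0$.
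Thus every proper $\Gamma_p$-submodule of $W$ lies in $\ker Q$. This proves the first claim.
The second holds because $\ker Q=\ker\Phi$.
It follows that $\CV(\C)$ is irreducible under $\Gamma_p$ exactly when $Q$ is invertible and
$\CV(\C)$ is a simple $\CA$-module. With Corollary \ref{sol}, this is the last claim.
\end{proof}

\section{Holomorphic solutions}
We return to an arbitrary $p\in\C^m$ and to the blocks of $P$ defined in Section \ref{section-local}. Put
\[
\nu_0=a-b,\qquad \nu_k=1-c_k\ (k\in[m]),\qquad \nu_I=\sum_{k\in I}\nu_k .
\]
Then $\ga_k=e^{-2\pi\sqrt{-1}\nu_k}$ for $0\leq k\leq m$.
For $k\in P$, choose $\mu_k=\pm\nu_k$ so that the $\mu_k$ in one block are congruent modulo $\Z$,
and $\mu_k\geq0$ if $\nu_k\in\Z$. The height of a sign vector $\vep$ on a subset $B\subset P$ is
\[
h(\vep)=\frac12\sum_{k\in B}(\nu_k+\vep_k\mu_k).
\]

\begin{Def}
For $j\geq1$, order $B_j$ so that $\re\mu_k$ is non-increasing.
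A sign vector on $B_j$ is \emph{admissible} if its partial sums are non-negative and its total sum is zero.
List the sign vectors on $B_0$ by non-increasing height, and attach to $\vep$ the function
$\psi_\vep(\eta)=\prod_{k:\,\vep_k=-1}\eta_k$ on $\CE$.
Such a vector is \emph{admissible} if $\psi_\vep$ is not in the span of the earlier functions.
A sign vector on $P$ is \emph{admissible} if its restrictions to all nonempty blocks are.

For $s\in\C$, let $e(s)$ be the number of admissible $\vep\in\{\pm1\}^P$ with $s+h(\vep)\in\Z_{\leq0}$.

For an integer $q\geq1$, take the vector space whose basis consists of all $\vep\in\{\pm1\}^P$ with
$s+h(\vep)\in\{0,-1,\ldots,1-q\}$. Send $\vep$ to the sum of the basis elements obtained from it
by changing one entry $+1$, at an index with $\nu_k\in\Z$, to $-1$.
Let $e'(s,q)$ be the dimension of the kernel of this map.
\end{Def}

\begin{Th}\label{hol}
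Let $(a,b,c)\in\C^{m+2}$ and $p\in\C^m$ be arbitrary, and put $Z'=\{k\in Z\mid c_k\in\Z_{\leq0}\}$.
The solutions of $E_C(a,b,c)$ holomorphic at $p$ form a space of dimension
\[
2^{m-|Z|}-n(p)+e(b+\nu_{Z'})+\sum_{I\subsetneq Z'}e'\Bigl(b+\nu_I,\ \min_{k\in Z'-I}\nu_k\Bigr).
\]
If $p\in(\C^\times)^m$, or if no $c_k$ lies in $\Z_{\leq0}$, this is $2^{m-|Z|}-n(p)+e(b)$.
\end{Th}

\begin{Cor}
If \eqref{irr} holds, then every solution that is single-valued on the complement of $S$ near $p$
is holomorphic at $p$. These solutions form a space of dimension $2^{m-|Z|}-n(p)$.
\end{Cor}
\begin{proof}
By \eqref{irr}, no $b+\nu_I$ with $I\subset\{0,\ldots,m\}$ is an integer. So the terms $e$ and $e'$ vanish.
Compare with Theorem \ref{main} (iii), using Corollary \ref{sol}.
\end{proof}

\begin{Ex}
Let $m=5$, $c=(1,\ldots,1)$ and $p=(1,\ldots,1)$. There are five admissible vectors, all of height zero.
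So $E_C(0,0,c)$ has $27$ independent holomorphic solutions at $p$, and $E_C(1,1,c)$ has $22$.
Both systems give the homology group of Example \ref{ex} (iii).
\end{Ex}

\begin{proof}[Proof of Theorem \ref{hol}]
Step 1: We pass to formal solutions.
Put $F=x_0^{-b}f(x_1/x_0,\ldots,x_m/x_0)$ and $L_k=x_k^{-1}\theta_k(\theta_k-\nu_k)$ for $0\leq k\leq m$.
As in \cite[Section 3]{BFGMT}, the system becomes
\begin{equation}\label{homog}
(L_k-L_0)F=0\quad(k\in[m]),\qquad (\theta_0+\cdots+\theta_m+b)F=0 .
\end{equation}
Let $F$ be a formal power series solution at $(1,p)$. Then
\[
\prod_k v_k^{-\nu_k}\cdot F(u_0v_0,\ldots,u_mv_m)
\]
is a formal solution, at $u=(1,p)$ and $v=(1,\ldots,1)$, of the $A$-hypergeometric system whose toric
ideal is generated by the $\pa_{u_k}\pa_{v_k}-\pa_{u_0}\pa_{v_0}$ (cf.\ \cite{HT}).
An $A$-hypergeometric system with a homogeneous toric ideal is regular holonomic \cite{H},
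and formal power series solutions of a regular holonomic system converge \cite{KK}. So $F$ converges.

Step 2: We reduce to one variable.
Let $\CJ_k$ be the span of the Taylor coefficients at $p_k$, regarded as functionals on $\C[[x_k-p_k]]$.
Differential operators act on it from the right. Let a variable $z$ act as $L_k$.
By \eqref{homog}, the space of formal solutions is dual to the cokernel of $\theta_0+\cdots+\theta_m+b$
on the tensor product of $\CJ_0,\ldots,\CJ_m$ over $\C[z]$.

For $k\in Z$, the coefficient $\xi_i$ of $x_k^i$ satisfies $\xi_i\theta_k=i\xi_i$ and
$\xi_iL_k=(i+1)(i+1-\nu_k)\xi_{i+1}$. Hence
\[
\CJ_k=\C[z]\xi_0\quad(k\in Z-Z'),\qquad
\CJ_k=(\C[z]/z^{\nu_k})\xi_0\oplus\C[z]\xi_{\nu_k}\quad(k\in Z').
\]
For $k\in P$, the module $\CJ_k$ is free on the two functionals $g\mapsto g(p_k)$ and $g\mapsto(\theta_kg)(p_k)$.
Let $\CB$ be the tensor product of these free modules, and put $\Theta_s=\sum_{k\in P}\theta_k+s$.
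Our cokernel is the direct sum, over $I\subset Z'$, of the cokernels of $\Theta_{b+\nu_I}$ on the following modules.
For $I=Z'$ the module is $\CB$. Otherwise it is $\CB/z^q\CB$ with $q=\min_{k\in Z'-I}\nu_k$.

Step 3: We describe $\Theta_s$ by Bessel functions.
For $k\in P$, the equation $L_kg=g$ has the basis of solutions
\[
g_{k,\pm}(x)=x^{\nu_k/2}I_{\pm\mu_k}(2\sqrt x),
\]
where $I_{-\mu_k}$ is replaced by $(-1)^{\mu_k}K_{\mu_k}$ if $\mu_k\in\Z$.
Let $Y_k(z)$ be the matrix with columns ${}^t(g_{k,\pm},\theta_kg_{k,\pm})$, evaluated at
$\sqrt x=(y_k/y_0)\sqrt z$. Put $Y=\bigotimes_{k\in P}Y_k$.
Write $\xi\in\CB$ as a row vector of polynomials.
The entries of $\xi Y$ are the values of the functional $\xi$ on the products
$g_\vep=\prod_kg_{k,\vep_k}(zx_k)$. Therefore
\begin{equation}\label{theta}
(\xi\Theta_s)Y=\Bigl(z\frac d{dz}+s\Bigr)(\xi Y).
\end{equation}
The expansions of the Bessel functions at $0$ give
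\begin{equation}\label{levelt}
Y=A(z)\,z^{\mathbf h}z^{\mathbf n},\qquad \mathbf h=\mathrm{diag}(h(\vep)).
\end{equation}
Here $\mathbf n$ is the sum of the matrices
$\bigl(\begin{smallmatrix}0&-1/2\\0&0\end{smallmatrix}\bigr)$ acting on the factors with $\nu_k\in\Z$.
The matrix $A(z)$ is holomorphic at $0$. It is invertible there, because $\det Y_k$ is a nonzero multiple of $z^{\nu_k}$.

In the coordinates $\xi A(z)$, the operator $\Theta_s$ is
$z\,d/dz+s+\mathbf h+z^{\mathbf h}\mathbf nz^{-\mathbf h}$.
The first three terms multiply the monomial $z^i\vep$ by $i+s+h(\vep)$.
The last term is nilpotent and preserves this number.
So on $\CB/z^q\CB$ the generalized kernel is spanned by the $z^i\vep$ with
$0\leq i<q$ and $i+s+h(\vep)=0$. On it, $\Theta_s$ is $-1/2$ times the map defining $e'(s,q)$.
Hence the cokernel on $\CB/z^q\CB$ has dimension $e'(s,q)$.

Step 4: We compute the index on $\CB$.
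By \eqref{theta}, $\Theta_s$ is a connection on $\C^\times$ that is regular at $0$.
Its exponential factors at infinity are $\exp(2\sqrt z\sum_k\eta_ky_k/y_0)$, $\eta\in\{\pm1\}^P$.
Exactly $2n(p)$ of them are trivial, and the others have slope $1/2$.
For a connection on $\C^\times$, the difference $\dim H^1-\dim H^0$ of algebraic de Rham cohomology
is the sum of the irregularities at $0$ and $\infty$ \cite[II.6.21]{D}. Thus, on $\CB[z^{-1}]$,
\[
\dim\operatorname{coker}\Theta_s-\dim\ker\Theta_s=2^{m-|Z|}-n(p).
\]
On $\CB[z^{-1}]/\CB$ the index is zero, since $\Theta_s$ preserves the filtration by pole order and is
bijective on almost all graded pieces. So the same formula holds on $\CB$.
It remains to show that the kernel on $\CB$ has dimension $e(s)$.

Step 5: We determine this kernel.
By \eqref{theta}, it consists of the polynomial vectors of the form $\xi=z^{-s}GY^{-1}$.
Here $G$ is a constant row vector, that is, a functional on the span of the $g_\vep$.

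For $k,l\in B_j$ $(j\geq1)$, the recurrences of the Bessel functions show that $Y_kY_l^{-1}$
is a power of $z$ times a rational matrix.
For $k\in B_0$ the order $\mu_k$ is half an odd integer. Then $g_{k,\pm}=\phi_{k,+}\pm\phi_{k,-}$,
where $\phi_{k,\pm}$ is $e^{\pm2\sqrt x}$ times an algebraic function.
On $B_0$ we therefore have $g_\vep=\sum_\eta\psi_\vep(\eta)\phi_\eta$. Here $\eta$ runs over all sign vectors,
$\phi_\eta=\prod_k\phi_{k,\eta_k}$, and $\psi_\vep$ is given by the same formula as before.

Choose one index in each $B_j$ $(j\geq1)$. The differential Galois group of its equation contains $SL_2$,
since the order is not half an odd integer \cite{Ko}.
The adjoint equations for different blocks are not isomorphic: their exponential factors determine $p_k$,
and their monodromy at $0$ has the eigenvalues $1,\ga_k^{\pm1}$.
So no two of the equations differ by a twist of rank one.
By the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{Ka}, their joint Galois group contains $SL_2^r$.
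This group is perfect. It therefore survives when we adjoin the powers of $z$ and the $\phi_{k,\pm}$,
which generate an extension with solvable Galois group.

If $\xi$ is a polynomial vector, then $G=z^s\xi Y$ is thus invariant under the diagonal $SL_2$ of each block.
Conversely, let $G$ have this invariance. For an invariant $G_j$ on $B_j$ and $l\in B_j$,
\[
G_j\bigl(Y_l^{\otimes|B_j|}\bigr)^{-1}=(\det Y_l)^{-|B_j|/2}G_j .
\]
So $\xi$ is a power of $z$ times
\[
\sum_{\eta\in\{\pm1\}^{B_0}}\exp\Bigl(-2\sqrt z\sum_{k\in B_0}\eta_ky_k/y_0\Bigr)\xi_\eta(z),
\]
with algebraic vectors $\xi_\eta$. Here $\xi_\eta=0$ exactly when $G(\phi_\eta\otimes\,\cdot\,)=0$,
and the nonzero $\xi_\eta$ are linearly independent over the algebraic functions.
If $\xi$ is a polynomial vector, only $\eta\in\CE$ can occur.
If only these occur, then $\xi$ has polynomial growth at infinity.

Let $\CG_j$ $(j\geq1)$ be the space of invariants on $B_j$, and let $\CG_0$ be the space of
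functionals on the factors in $B_0$ that kill $\phi_\eta$ for $\eta\notin\CE$.
Every $G\in\bigotimes_{j=0}^r\CG_j$ satisfies $G\mathbf n=0$.
By \eqref{levelt}, $\xi=z^{-s}Gz^{-\mathbf h}A(z)^{-1}$. This is holomorphic at $0$ if and only if
\begin{equation}\label{supp}
G(g_\vep)=0\quad\text{whenever}\quad s+h(\vep)\notin\Z_{\leq0}.
\end{equation}
An entire vector of polynomial growth is a polynomial vector.
Hence the kernel is isomorphic to the space of $G\in\bigotimes_j\CG_j$ satisfying \eqref{supp}.

Step 6: We count these $G$.
For an admissible $\vep$ on $B_j$ $(j\geq1)$, match its entries $+1$ and $-1$ as brackets.
Let $G_\vep\in\CG_j$ be the product of the determinant forms of the matched pairs.
It is nonzero on $g_{\vep'}$ exactly when $\vep'$ arises from $\vep$ by reversing some of the pairs.
Each reversal lowers the height by a non-negative integer, and lowers the vector lexicographically.
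So the $G_\vep$ are independent. Their number is $\dim\CG_j$, so they form a basis.

On $B_0$, the admissible $\psi_\vep$ form a basis of the functions on $\CE$.
Let $G_\vep\in\CG_0$ be the dual basis. Then $G_\vep(g_\vep)=1$, and $G_\vep(g_{\vep'})=0$ for all earlier $\vep'$.
Each $\psi_\vep$ is even or odd under $\eta\mapsto-\eta$. So $G_\vep(g_{\vep'})\neq0$ forces
$\vep$ and $\vep'$ to differ in an even number of places, and then $h(\vep)-h(\vep')\in\Z_{\geq0}$.

Taking products, we get a basis $G_\vep$ of $\bigotimes_j\CG_j$ indexed by the admissible vectors on $P$.
Order the sign vectors by $\re h$, and break ties lexicographically with the above orders on the blocks
(on $B_0$, earlier vectors count as larger).
Then $\vep$ is the largest vector in the support of $G_\vep$,
and all heights in this support lie in $h(\vep)+\Z_{\leq0}$.
Condition \eqref{supp} can be tested separately on each class of heights modulo $\Z$.
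Looking at the largest term in each class, we see that a linear combination of the $G_\vep$
satisfies \eqref{supp} if and only if each $\vep$ occurring in it has $s+h(\vep)\in\Z_{\leq0}$.
Thus the kernel has dimension $e(s)$.
\end{proof}

\appendix
\section{Local fundamental groups}\label{section-pi1}
Here we prove Theorem \ref{pi1}. As in \cite{GKa} and \cite{T}, we take square roots to turn $(R=0)$
into a union of hyperplanes. For $w\neq0$, put $x(w,\eta)=(\eta_k^2/w^2)_{k\in[m]}$.
This point lies in $X$ if and only if all $\eta_k\neq0$ and $w\neq\ell_I(\eta)$ for all $I$.

The set $\{x\in(\C^\times)^m\mid\sum\sqrt{|x_k|}<1\}$ lies in $X$, and its universal cover is convex
in the coordinates $\log x_k$. So a point of this set, with a choice of arguments, is joined to $\dot x$
(with arguments zero) by a canonical homotopy class of paths.
For $\eta\in\HH^m$ and $w\in\HH$ with $\re w$ large, we use $\arg x_k=2\arg\eta_k-2\arg w$,
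with $\arg\eta_k,\arg w\in(0,\pi)$. In this way all the loops below are based at $\dot x$.
When $Z\neq\emptyset$, the path to $p$ is pushed into $X$ by taking small $\eta_k\in\HH$ for $k\in Z$.

\begin{Lem}\label{meridian}
Let $\Omega_I$ be the set of $\eta\in\HH^m$ such that $\ell_I(\eta)\in\HH$ and no $\ell_{I'}(\eta)$ with
$I'\neq I$ lies on $\ell_I(\eta)+[0,\infty)$. Fix $\eta\in\Omega_I$.
Let $w$ come from the right along this half-line, turn positively around $\ell_I(\eta)$, and return.
Then the loop $x(w,\eta)$ is $\sigma_I$.
\end{Lem}
\begin{proof}
The class of the loop is locally constant on the open set $\Omega_I$. We show that $\Omega_I$ is connected.
Let $C$ be the convex cone of $\zeta\in\R_{>0}^m$ with $\ell_I(\zeta)>0$.
Let $\vep\in\{\pm1\}^m$ have the entries $-1$ exactly on $I$.
The convex set $\vep+\sqrt{-1}\,C$ lies in $\Omega_I$, because $\ell_I(\vep)=m$ and
$\ell_{I'}(\vep)\leq m-2$ for $I'\neq I$.
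Any $\eta\in\Omega_I$ can be moved slightly so that $\im\ell_{I'}(\eta)\neq\im\ell_I(\eta)$ for all $I'\neq I$.
Its real part can then be moved to $\vep$ inside $\Omega_I$. So $\Omega_I$ is connected.

Now take $\eta=\vep+\sqrt{-1}\,\zeta$, and let $\zeta\in C$ tend to $0$.
In the limit $x_k=1/w^2$, and $w$ comes along the real axis and turns around $m$.
The initial argument of $x_k$ is $2\pi$ for $k\in I$, and $0$ otherwise.
This loop is $\rho_I\rho_0\rho_I^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pi1}]
(i) The case $p=0$ is clear. Otherwise choose $j\in[m]-Z$ and fix $\eta_j=y_j$.
Then $w$ and the $\eta_k^2$ $(k\neq j)$ are local coordinates at $p$.
Take the product of a small disc $|w-y_0|<\epsilon$ and a much smaller polydisc in the other coordinates.
In this neighborhood, $(R=0)$ is given by
\[
w=\ell_{I\cup I'}(\eta)\qquad(I\in\CI(p),\ I'\subset Z).
\]
We may assume that these points satisfy $|w-y_0|<\epsilon/2$, and that $0$ and all the other
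$\ell_{I''}(\eta)$ lie outside the strip $|\im(w-y_0)|\leq\epsilon$.

Remove the hyperplanes $(\eta_k^2=0)$, $k\in Z$, from the polydisc.
The projection of the complement of $S$ onto this base has the section $w=y_0+3\epsilon/4$.
It is a fiber bundle away from the proper analytic subset where two of the above points meet.
Removing a proper analytic subset from a connected complex manifold induces a surjection on fundamental groups.
Hence $G_p$ is generated by the loops in a general fiber and the loops in the section.

Sliding the section to the right shows that it contributes the $\rho_k$ $(k\in Z)$.
For the fiber, take $\eta\in\HH^m$ so that the points $\ell_{I\cup I'}(\eta)$ have distinct imaginary parts.
By Lemma \ref{meridian}, it contributes the loops $\sigma_{I\cup I'}=\rho_{I'}\sigma_I\rho_{I'}^{-1}$.
This proves (i).

(ii) Replace $y$ by a nearby general $\eta$. The point $s$ splits into the points $\ell_I(\eta)$ with
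$\ell_I(y)=s$, and the loop becomes the product of the horizontal loops around them.
Lemma \ref{meridian} gives the first claim.
The map $w\mapsto x(w,y)$ identifies $\HH$ with the line $\C p$ slit along a ray from the origin.
By the choice of $y_0$, this ray meets $S$ only at the origin.
So $\pi_1(\C p\cap X)$ is generated by the horizontal loops and a small loop around the origin, which is $\rho_{[m]}$.
\end{proof}

\begin{thebibliography}{BFGMT}
\bibitem[BFGMT]{BFGMT} G. Brunello, W. Flieger, Y. Goto, S.-J. Matsubara-Heo and N. Takayama,
\emph{Banana D-modules}, arXiv:2611.27546.
\bibitem[CMMT]{CMMT} V. Chestnov, S.-J. Matsubara-Heo, H. J. Munch and N. Takayama,
\emph{Restrictions of Pfaffian systems for Feynman integrals}, arXiv:2305.01585.
\bibitem[D]{D} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers},
Lecture Notes in Math. 163, Springer, 1970.
\bibitem[G]{G} Y. Goto, \emph{The monodromy representation of Lauricella's hypergeometric function $F_C$},
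Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016); arXiv:1403.1654.
\bibitem[GKa]{GKa} Y. Goto and J. Kaneko,
\emph{The fundamental group of the complement of the singular locus of Lauricella's $F_C$}, J. Singul. 17 (2018).
\bibitem[GKo]{GKo} Y. Goto and K. Koike, \emph{Picard--Vessiot groups of Lauricella's hypergeometric systems
$E_C$ and Calabi--Yau varieties arising integral representations}, arXiv:1807.10890.
\bibitem[GM]{GM} Y. Goto and K. Matsumoto,
\emph{Irreducibility of the monodromy representation of Lauricella's $F_C$},
Hokkaido Math. J. 48 (2019); arXiv:1703.09401.
\bibitem[H]{H} R. Hotta, \emph{Equivariant $D$-modules}, arXiv:math/9805021.
\bibitem[HT]{HT} R. Hattori and N. Takayama, \emph{The singular locus of Lauricella's $F_C$},
J. Math. Soc. Japan 66 (2014); arXiv:1110.6675.
\bibitem[HV]{HV} K. Hulek and H. Verrill, \emph{On modularity of rigid and nonrigid Calabi--Yau varieties
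associated to the root lattice $A_4$}, Nagoya Math. J. 179 (2005); arXiv:math/0304169.
\bibitem[Ka]{Ka} N. M. Katz, \emph{Exponential sums and differential equations},
Ann. of Math. Stud. 124, Princeton Univ. Press, 1990.
\bibitem[KK]{KK} M. Kashiwara and T. Kawai, \emph{On holonomic systems of microdifferential equations III},
Publ. Res. Inst. Math. Sci. 17 (1981).
\bibitem[KMOT]{KMOT} J. Kaneko, K. Matsumoto, K. Ohara and T. Terasoma,
\emph{The monodromy representation of a hypergeometric system in $m$ variables of rank $p^m$}, arXiv:2508.18769.
\bibitem[Ko]{Ko} E. R. Kolchin, \emph{Algebraic groups and algebraic dependence}, Amer. J. Math. 90 (1968).
\bibitem[M]{M} K. Matsumoto,
\emph{Relative twisted homology and cohomology groups associated with Lauricella's $F_D$}, arXiv:1804.00366.
\bibitem[N]{N} R. Nakano, \emph{A criterion for finite hypergeometric reductions of Lauricella's $F_C$
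with arguments related by cube roots of unity}, arXiv:2610.22933.
\bibitem[NT]{NT} H. Nakayama and N. Takayama,
\emph{Comprehensive restriction algorithm for hypergeometric systems}, arXiv:2510.05104.
\bibitem[T]{T} T. Terasoma, \emph{Fundamental group of non-singular locus of Lauricella's $F_C$}, arXiv:1803.06609.
\bibitem[V]{V} R. Vidunas, \emph{On singular univariate specializations of bivariate hypergeometric functions},
arXiv:0906.1861.
\end{thebibliography}

\end{document}
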